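# Counting the Bound States of Confined Solitons in Spin-Peierls Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The soliton–antisoliton bound states of a class of non-integrable dimerized chains are counted in the full many-body Hilbert space. At every momentum, and every energy below the two-magnon threshold, their number is the phase-space area of two fully dressed solitons divided by the string tension $\sigma$, with an error $O(\sigma^{-3/5})$. This is proved for the frustrated Heisenberg chain on the Shastry–Sutherland line, for a spin-phonon chain, and for a three-dimensional array of chains without mean field theory.

Most calculations of the spectrum of a weakly dimerized, frustrated antiferromagnet start by replacing the chain with two particles. A soliton and an antisoliton enclose a region with the disfavoured dimer pattern, so they are joined by a string of constant tension $\sigma$ [1]. Affleck [2] quantized this problem semiclassically, following Coleman [3]. He found a ladder of singlets and triplets, ending at four times the soliton gap $\Delta_s$, with a number of rungs proportional to $1/\sigma$. The argument supposes that solitons are isolated particles, that pair creation only terminates the ladder, and that neighbouring chains act as a static field.

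This picture, introduced for the Ising model by McCoy and Wu [4], has since been tested numerically [5] and developed in a truncated dimer basis [6]. The most precise analytic results are the semiclassical expansions for the Ising, XXZ and sine-Gordon models [7]. They include higher-order terms, but they need an integrable starting point and rest on two-particle approximations or formal perturbation theory. Rigorous work on particles in spin systems [8] assumes weak coupling or an isolated band. I know of no proof of the counting law for a frustrated antiferromagnet.

Here the law is proved without Affleck's three suppositions, with a power-saving error term, for chains with exact dimer ground states. The chains need not be integrable, and their soliton number is not conserved. The existence of isolated soliton bands is one of the conclusions. The tools are IMS localization and bracketing, borrowed from Schrödinger operators [9]. The main new step bounds from below the energy of a string with a defect far from both ends.

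The basic example is the spin-1/2 chain on the Shastry–Sutherland line [10],

$$H=\sum_i\big[(1+\delta(-1)^i)\,\vec S_i\cdot\vec S_{i+1}+J_2\,\vec S_i\cdot\vec S_{i+2}\big],\qquad J_2=\tfrac12(1-\delta).\tag{1}$$

Up to a constant and a factor $1-\delta$, it equals

$$H_f=H_0+fV,\qquad H_0=\sum_i h_i,\qquad V=\sum_x v_{2x},\tag{2}$$

with $f=2\delta/(1-\delta)$. Here $v_i$ is the triplet projector on bond $i=(i,i+1)$, and $h_i=\frac34\mathcal P_i$, where $\mathcal P_i$ projects sites $i-1,i,i+1$ onto spin 3/2. Thus $H_0$ is the Majumdar–Ghosh chain.

Call a bond *intact* if it is in the dimer state, here the singlet, and *broken* if it is orthogonal to that state. Bond $2x$ is *cell* $x$. Bond $2x+1$, which joins cells $x$ and $x+1$, is *link* $x$. State $A$ has all cells intact and state $B$ has all links intact. For an interval $J$ of cells, $G^A_J$ and $G^B_J$ project onto states in which all cells, or all links, inside $J$ are intact.

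The proof covers any chain (2) with a finite-dimensional site space and a fixed two-site dimer state, provided the $h_i$ and $v_i$ are translates of operators with the following properties.

(a) $h_i\ge0$ acts on sites $i-1,i,i+1$. It annihilates any state in which bond $i-1$ or bond $i$ is intact.

(b) A state annihilated by all $h_i$ inside an interval of cells lies in $\operatorname{Ran}G^A_J+\operatorname{Ran}G^B_J$, where $J$ is the interval without its two end cells.

(c) $v_i\ge0$ acts on bond $i$ and annihilates the dimer, and $q=\langle v_{2x}\rangle_B>0$.

The string tension per cell is $\sigma=qf$.

For the chain (1), properties (a) and (c) are evident, with $q=3/4$. Property (b) is well known [11] and follows from

$$\mathcal P_i=\tfrac23\,v_{i-1}\big[1+(\vec S_{i-1}+\vec S_i)\cdot\vec S_{i+1}\big].\tag{3}$$

Indeed, the zero-energy states of three sites are sums of the two dimer patterns. When a site is added, the new $\mathcal P_i$ annihilates one pattern. By the mirror image of (3), it forces a singlet on the new bond in the other.

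Below, $C$ denotes constants independent of $f$ and of all auxiliary lengths. Suppose that on the range of a projector $G$, both links touching each cell of a set $X$ are intact. The operators $v_{2x}-q$ then have zero mean and are uncorrelated at distances of two or more cells. Hence

$$\Big\|\sum_{x\in X}(v_{2x}-q)\,G\Big\|\le C\sqrt{|X|}.\tag{4}$$

Since $G_J^Av_{2x}=0$ for $x\in J$, it follows that

$$\|G^A_JG^B_J\|\le C|J|^{-1/2}.\tag{5}$$

Let $\mathcal H^{\alpha\beta}$ be the Hilbert space of the infinite chain with pattern $\alpha$ far to the left and $\beta$ far to the right. The vacuum is removed when $\alpha=\beta$. Let $T$ be translation by one cell. The first broken cell $a$ is well defined in $\mathcal H^{AA}$ and, by (5), in $\mathcal H^{AB}$. The last broken cell $b$ is well defined in $\mathcal H^{AA}$ and $\mathcal H^{BA}$.

By (a), $h_i$ can neither break the first nor repair the last of the two cells it touches. Therefore $H_0$ changes $a$ by at most one, and the part that changes it is bounded. At momentum $p$, where $T=e^{ip}$, the Hamiltonian acts on the subspace $a=0$ and is Lipschitz in $p$ in operator norm. The same holds with $b$ in place of $a$.

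Let $\varepsilon_1(p)\le\varepsilon_2(p)\le\dots$ be the min-max values of $H_0$ at momentum $p$ in the soliton sector $\mathcal H^{AB}$, counted with multiplicity. Let $m(p)$ be the bottom of its spectrum in $\mathcal H^{AA}$. Translation by one site shows that $\mathcal H^{BA}$ and $\mathcal H^{BB}$ give the same functions. Put $\Delta_s=\min\varepsilon_1(p)$ and $m=\min m(p)$. The two-magnon threshold and the phase-space area are

$$\tau(P)=\min_p\,[m(p)+m(P-p)],\qquad W(E,P)=\sum_{j,k}\int_{-\pi}^{\pi}\frac{dp}{2\pi}\,\big[E-\varepsilon_j(p)-\varepsilon_k(P-p)\big]_+ .\tag{6}$$

Write $H_f(P)$ for the Hamiltonian in $\mathcal H^{AA}$ at momentum $P$. The main result is the following.

*Assume (a)–(c), and fix $P$ and $E'<\tau(P)$. Then $W(E',P)$ is finite. For small $f>0$ the spectrum of $H_f(P)$ below $E'$ is discrete. Uniformly in $E\le E'$, the number of levels below $E$ is*

$$N_f(E,P)=\frac{W(E,P)}{\sigma}+O(\sigma^{-3/5}).\tag{7}$$

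*The energy range is optimal: the bottom of the essential spectrum of $H_f(P)$ tends to $\tau(P)$ as $f\to0$.*

For a single relativistic band of velocity $u$, at $P=0$ and $E\to4\Delta_s$, the leading term is $(2\sqrt3-\cosh^{-1}2)\Delta_s^2/\pi u\sigma\approx0.684\,\Delta_s^2/u\sigma$ per spin state. This is Affleck's coefficient. In (7), however, the $\varepsilon_j$ are the exact energies of the interacting chain.

The proof has five steps. The first is to find coordinates in which the many-body problem is local. In $\mathcal H^{AA}$ let $D=b-a$. Call link $x$ *inner* if $a<x$ and $x+1<b$, and define its *depth* as $\min(x-a,\,b-1-x)$. Let $R$ be the greatest depth of a broken inner link, with $R=0$ if there is none. The observables $a,b,R$ commute, and $R$ measures how far the dressing of the two solitons reaches into the string.

Write $H_0=\sum_xg_x$, where $g_x=h_{2x+1}+h_{2x+2}$ acts on cells $x$ and $x+1$. By (a), link $x$ is broken both before and after $g_x$ acts. On a state with given $(a,b,R)$ there are three cases.

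- If $x<a-1$ or $x>b$, then $g_x$ vanishes.
- If $a+2\le x\le b-3$, then $g_x$ preserves $a$ and $b$ and can alter only links $x\pm1$. It changes $R$ by at most one, and only if link $x$ has depth $R$ or $R-1$. At most four values of $x$ qualify.
- The at most six remaining terms move $a$ and $b$ by at most one and alter only links of depth at most three. They change $R$ by at most three.

Thus the blocks $H_{cc'}$ of $H_0$ between different values $c,c'$ of $(a,b,R)$ have bounded norm and bounded range.

Take real functions $\chi_k(D,R)$ with $\sum\chi_k^2=1$, slopes $O(1/\ell)$ and bounded overlap. The blocks of $H_0-\sum\chi_kH_0\chi_k$ are $\frac12\sum_k[\chi_k(c)-\chi_k(c')]^2H_{cc'}$. The Schur test therefore gives, at each momentum,

$$\Big\|H_0-\sum_k\chi_kH_0\chi_k\Big\|\le C\ell^{-2}.\tag{8}$$

The second step is cutting and gluing. If a state has an intact bond of pattern $\beta$, we can cut it there and continue both halves to infinity with pattern $\beta$. The result lies in a tensor product of two sectors, vacua included. Cutting is isometric. It preserves the energy $H_0$, because the two terms containing that bond vanish. Cutting at any bond of an intact stretch gives the same result, so cutting commutes with $T$. Gluing is the inverse operation.

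We keep track of momentum with wave packets. A unit vector $\psi$ at momentum $p$ defines $\Psi=\ell^{-1/2}\sum_{j=1}^{\ell}e^{-ipj}T^j\psi$. Its energy differs from that of $\psi$ by $O(1/\ell)$, and $\|(T-e^{ip})\Psi\|=O(\ell^{-1/2})$. Conversely, let $\lambda(P)$ be the bottom of the spectrum at total momentum $P$ in a sector or a product of sectors. Since $\lambda$ is Lipschitz,

$$\langle\Psi,H\Psi\rangle\ge\lambda(P)\|\Psi\|^2-C\|\Psi\|\,\|(T-e^{iP})\Psi\|.\tag{9}$$

Let $\mathcal V_r$ be the finite-dimensional space of soliton states with $a=0$ and all links $x>r$ intact. Their union is a form core at each momentum. To see this, recall that local excitations form a core for $H_0$. Each of their components with definite $a$ lies in a translate of some $\mathcal V_r$, and the part of $H_0$ that changes $a$ is bounded. Define $\bar{\mathcal V}_r$ for antisolitons in the mirror fashion. In $\mathcal H^{AA}$ the vectors with bounded $D$ play the same role.

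Now make two wave packets from such vectors, glue them far apart, apply (9) and let $\ell\to\infty$. This gives

$$m(p+p')\le m(p)+m(p'),\qquad m(p+p')\le\varepsilon_1(p)+\varepsilon_1(p').\tag{10}$$

Two packets from $\mathcal H^{AA}$ can be glued with $D$ arbitrarily large, and (9) also holds for $H_f$ compressed to $D\ge D_0$. The subspace $D<D_0$ is finite-dimensional at fixed momentum. Hence the essential spectrum of $H_f(P)$ begins no higher than the sum of any two trial energies at momenta $p$ and $P-p$. As $f\to0$, it therefore begins below $\tau(P)+o(1)$. The opposite bound will follow from (7).

The third step shows that a defect deep inside the string costs as much as two magnons:

$$\liminf_{r\to\infty}\ \inf\big\{\langle\psi,H_0(P)\psi\rangle:\ \|\psi\|=1,\ R\ge r\text{ on }\psi\big\}\ \ge\ \tau(P).\tag{11}$$

Suppose that such vectors with energy at most $E$ exist for arbitrarily large $r$. Fix lengths $\ell$ and $w$. By (8) we may confine $D$ to an interval $[D_0,D_0+\ell]$, at an energy cost $C\ell^{-2}$. The wave packet $\Psi$ then has $1\le a\le\ell$ and $D_0<b\le D_0+2\ell$, and its energy is at most $E+C/\ell$. Consider the two zones of cells

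$$Z=(\ell,\,r],\qquad Z'=(D_0+2\ell-r,\,D_0].$$

The state $\Psi$ has a broken cell to the left of $Z$, a broken link between the zones, and a broken cell to the right of $Z'$. Operators supported in the zones preserve these three properties.

Write $o(1)$ for errors that vanish when $r\to\infty$ and then $w\to\infty$. Divide $Z$ into intervals of $w+4$ cells. Since $h_i\ge0$, one of them carries an energy that tends to zero as $r\to\infty$. Its Hamiltonian is a fixed finite matrix, so $\Psi$ approaches the kernel of that matrix. Let $I$ and $J$ be the central $w+2$ and $w$ cells of this interval.

By (b), $\Psi=\xi_A+\xi_B+o(1)$ with $\xi_\alpha\in\operatorname{Ran}G^\alpha_I$. By (5), the $\xi_\alpha$ are bounded, and each of $G^\alpha_J\Psi$, $G^\alpha_{J+1}\Psi$ and $G^\alpha_I\Psi$ equals $\xi_\alpha+o(1)$. Choose $I'$ and $J'$ in $Z'$ in the same way, and put $\Psi^{\alpha\beta}=G^\alpha_JG^\beta_{J'}\Psi$. Then

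$$\sum_{\alpha\beta}\|\Psi^{\alpha\beta}\|^2=1+o(1),\qquad \|(T-e^{iP})\Psi^{\alpha\beta}\|\le C\ell^{-1/2}+o(1).\tag{12}$$

The second estimate uses $T\Psi^{\alpha\beta}=G^\alpha_{J+1}G^\beta_{J'+1}T\Psi$. We also have

$$\sum_{\alpha\beta}\langle\Psi^{\alpha\beta},H_0\Psi^{\alpha\beta}\rangle\le E+C/\ell+o(1).\tag{13}$$

To prove this, sort the terms of $H_0$ into three groups. Those inside $J$ or $J'$ vanish on $\Psi^{\alpha\beta}$. The boundedly many terms that straddle their ends annihilate $G^\alpha_IG^\beta_{I'}\Psi$, and so contribute $o(1)$. All other terms are positive and commute with the projectors, and $\|G^A_J+G^B_J\|\le1+o(1)$ by (5).

Cut $\Psi^{\alpha\beta}$ at the centres of $J$ and $J'$. Both $\Psi^{\alpha\beta}$ and $T\Psi^{\alpha\beta}$ are intact there, so (12) and (13) survive. The three broken bonds determine what the pieces can be:

- For $\alpha=\beta=A$, there are two or three excited factors $\mathcal H^{AA}$.
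- For $\alpha\ne\beta$, there are a soliton, an antisoliton and an excited factor $\mathcal H^{AA}$.
- For $\alpha=\beta=B$, there are a soliton, an antisoliton and an excited factor $\mathcal H^{BB}$.

By (10), each product has $\lambda(P)\ge\tau(P)$. Apply (9) and sum over $\alpha,\beta$. This gives $E\ge\tau(P)-C\ell^{-1/2}$, and $\ell\to\infty$ proves (11).

The fourth step counts the states of $H_0$ with a given size. Fix $P$. Let $n(M;E)$ be the largest dimension of a subspace on which the form $M$ is less than $E$. If $M\ge\sum\chi_kM_k\chi_k$ and $\sum\chi_k^2=1$, then $n(M;E)\le\sum n(M_k;E)$. All energies in this step stay a fixed distance below $\tau(P)$.

Let $M(r,I)$ be the compression of $H_0(P)$ to $R\le r$ and $D\in I$, where $I$ is now an interval of sizes. Apply (8) with two functions supported on $R\le2\ell$ and $R\ge\ell$. For large $\ell$ the second region contributes no states, by (11). Hence

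$$n(M(r,I);E)\le n(M(2\ell,I);E+C\ell^{-2})\qquad\text{for all }r.\tag{14}$$

The space with $R\le2\ell$ and given $D$ has dimension bounded independently of $D$. Taking one fixed large $\ell$ in (14), we obtain

$$n(M(r,I);E)\le C|I|\qquad\text{for all } r\text{ and }I.\tag{15}$$

If $R\le r$ and $D\ge2r+10$, there is an intact stretch between the ends, and we can cut there. This identifies $M(r,I)$ *exactly* with a section of a translation-invariant block tridiagonal matrix in the variable $D$. Its symbol is

$$k_r(p)=H^{AB}_r(p)\otimes1+1\otimes H^{BA}_r(P-p),$$

where the two terms are the one-soliton Hamiltonians compressed to $\mathcal V_r$ and $\bar{\mathcal V}_r$. The off-diagonal blocks are bounded uniformly in $r$. Let $\nu_r(E)$ be the number of eigenvalues of $k_r(p)$ below $E$, averaged over $p$. By the core property, $\nu_r$ increases to the corresponding function $\nu$ for the energies $\varepsilon_j(p)+\varepsilon_k(P-p)$. Moreover

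$$W(E,P)=\int_0^\infty\nu(E-t)\,dt.\tag{16}$$

On a ring of $n$ sites, the block matrix has the eigenvalues of $k_r(2\pi j/n)$. The number below $E$ therefore lies between $n\nu_r(E-C/n)$ and $n\nu_r(E+C/n)$. A section of length $n$ is a compression of the ring of length $n+1$.

Conversely, take a vector of period $n-\ell$. Multiply it by a function $\chi$ supported in the section, with slope $O(1/\ell)$ and $\sum_j\chi(D+j(n-\ell))^2=1$. This preserves the norm on the ring and changes the energy by $O(\ell^{-2})$, as in (8). For $|I|=n\ge\ell^2$ and $\min I\ge2r+10$, it follows that

$$(n-\ell)\,\nu_r(E-C\ell^{-2})\le n(M(r,I);E)\le(n+1)\,\nu_r(E+C\ell^{-2}).\tag{17}$$

Divide (14) by $|I|$, let $|I|\to\infty$ using (17), and then let $r\to\infty$. The result is

$$\nu_{2\ell}(E)\le\nu(E)\le\nu_{2\ell}(E+C\ell^{-2})<\infty.\tag{18}$$

So (17) holds for $r=2\ell$ with $\nu$ in place of $\nu_r$. Also, $W$ is finite and locally Lipschitz below $\tau(P)$.

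Equation (18) also proves that the solitons are particles. Any $\varepsilon_j(p)$ with $\varepsilon_j(p)+\varepsilon_1(P-p)<\tau(P)$ is an isolated eigenvalue of finite multiplicity. Otherwise infinitely many min-max values would coincide with it, and their uniform continuity in $p$ would make $\nu$ infinite.

The fifth step switches on the string. Choose

$$\ell=\lceil\sigma^{-1/5}\rceil,\qquad n=\ell^3,\qquad L=\lceil\tau(P)/\sigma\rceil,$$

so that $\sigma n=O(\ell^{-2})$. Let $\Pi$ project onto $R\le2\ell$. On its range, all but $O(\ell)$ of the cells between $a$ and $b$ touch two intact links. Hence $\Pi V\Pi\le qD+C\ell$.

For a lower bound on $N_f$, use the trial spaces with $R\le2\ell$ and $jn<D<(j+1)n$, for $j\ge1$. The Hamiltonian does not connect them, and $fV\le\sigma jn+C\ell^{-2}$ on the $j$th space. Equations (16)–(18) and the monotonicity of $\nu$ give

$$N_f(E,P)\ge(n-1-\ell)\sum_{j\ge1}\nu(E-\sigma jn-C\ell^{-2})\ge\frac{1-C\ell^{-2}}{\sigma}\,W(E-C\ell^{-2},P).\tag{19}$$

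For an upper bound, let $V_L\le V$ keep only the cells from $a$ to $\min(b,a+L)$. By (4),

$$\|(V_L-q\min(D,L))\Pi\|\le C(\ell+\sqrt L).$$

Dropping the positive block $(1-\Pi)V_L(1-\Pi)$, we obtain

$$H_f\ge H_0+\sigma\min(D,L)\,\Pi-C\sigma^{1/2}.\tag{20}$$

Apply (8) in $R$ as before, and then in $D$ with the intervals $[jn-\ell,(j+1)n+\ell]$, $j\ge0$. The region $R\ge\ell$ contributes no states, by (11). Neither do the intervals that lie beyond $L$. The interval $j=0$ contributes at most $Cn$, by (15). For the others we use (17), and find

$$N_f(E,P)\le Cn+(n+2\ell+2)\sum_{j\ge1}\nu(E-\sigma jn+C\ell^{-2})\le Cn+\frac{1+C\ell^{-2}}{\sigma}\,W(E+C\ell^{-2},P).\tag{21}$$

Both $n$ and $\ell^{-2}/\sigma$ are $O(\sigma^{-3/5})$. Thus (19) and (21) prove (7), and the finiteness of $N_f$ gives discreteness. This completes the proof.

In a rotationally invariant chain, the fourth and fifth steps can be carried out at fixed total $S^z$. Subtracting the counts at adjacent values of $S^z$ gives (7) for each total spin, with the soliton spins added in the usual way. In particular, a pair of spin-1/2 bands contributes equally many singlets and triplets to the leading term.

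The law has content only if $\tau(P)$ lies above the bottom of the two-soliton band. For the chain (1) we now prove

$$\Delta_s\le\tfrac18,\qquad m\ge\tfrac3{20}.\tag{22}$$

The first bound is due to Shastry and Sutherland [10]. Let $|x\rangle$ have a free spin at site $2x$, pattern $A$ to its left and pattern $B$ to its right. Then $\langle x|y\rangle=(-\frac12)^{|x-y|}$ and $\langle x|H_0|y\rangle=\frac38\delta_{xy}$. Fourier transformation gives $\varepsilon_1(p),\varepsilon_2(p)\le\frac58+\frac12\cos p$.

For the second bound, it suffices to show that $\sum_x\mathcal P_{2x+1}\ge\frac1{10}$ on $\mathcal H^{AA}$, since reflection gives the same bound for the even terms. The argument is a refinement of the martingale method [12]. Write $\psi=\sum_x\phi_x$, where $\phi_x$ has $b=x$, and abbreviate $p_x=\mathcal P_{2x+1}$. This projector annihilates $\phi_y$ for $y<x$ and preserves $b=y$ for $y\ge x+2$. Therefore

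$$\|p_x\psi\|^2\ge\|p_x(\phi_x+\phi_{x+1})\|^2+\|p_x\phi_{x+2}\|^2.\tag{23}$$

Let $\pi_x$ and $\pi'_x$ project onto the states in which cells $x,x+1$ are both triplets, with total spin 1 and 2 respectively. By (3), $p_x$ equals 1 on spin 2 and vanishes on spin 0. On the two spin-1 multiplets, triplet–singlet and triplet–triplet, it is a projector with diagonal entries $2/3$ and $1/3$. Its off-diagonal block is thus $\frac{\sqrt2}{3}U_x$, where $U_x$ is a rotationally invariant isometry from $\operatorname{Ran}\pi_x$ to the triplet–singlet states. The right side of (23) is at least

$$\tfrac23\|\phi_x\|^2+\tfrac13\|\pi_x\phi_{x+1}\|^2-\tfrac{2\sqrt2}{3}|\langle\phi_x,U_x\phi_{x+1}\rangle|+\|\pi'_x\phi_{x+2}\|^2.$$

Introduce the weight $F_x=\frac49(1-\pi_{x-1})+\frac25\pi_{x-1}$, for which $\frac29F_x^{-1}=\frac12+\frac1{18}\pi_{x-1}$. By the Schwarz inequality, the modulus of the cross term is at most

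$$\langle\phi_x,F_x\phi_x\rangle+\big\langle\phi_{x+1},(\tfrac12\pi_x+\tfrac1{18}e_x)\phi_{x+1}\big\rangle,\qquad e_x=U_x^\dagger\pi_{x-1}U_x.$$

Sum over $x$ and collect the terms containing $\phi_{x+1}$. They form the expectation value of

$$\tfrac1{10}+\tfrac{11}{90}(1-\pi_x)+\pi'_{x-1}-\tfrac1{18}e_x.\tag{24}$$

The projector $e_x$ is supported in the sector where cells $x-1,x,x+1$ are triplets with total spin 1. All terms of (24) preserve this sector. In its three-dimensional multiplicity space, $\pi_x=e_x$ and $\pi'_{x-1}$ have rank one, and the recoupling coefficient for three spins 1 gives them squared overlap $5/12$. So for any vector $\phi$ in the sector,

$$\tfrac5{12}\|e_x\phi\|^2\le\Big(\|\pi'_{x-1}\phi\|+\sqrt{\tfrac7{12}}\,\|(1-\pi_x)\phi\|\Big)^2\le\tfrac{127}{22}\Big(\|\pi'_{x-1}\phi\|^2+\tfrac{11}{90}\|(1-\pi_x)\phi\|^2\Big).$$

Since $\frac5{12}\cdot\frac{22}{127}>\frac1{18}$, the operator (24) is at least $1/10$. This proves (22).

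Consequently $\tau(P)\ge3/10$ for every $P$, while $W(E,0)>0$ for $E>1/4$. The chain (1) therefore has a ladder of order $1/\delta$ stable levels. Time reversal gives $\tau(0)=2m$. Numerical work [5] indicates $m=2\Delta_s\approx0.234$, in which case (7) holds at $P=0$ for every energy below Affleck's cutoff $4\Delta_s$. That equality is not used in the proof.

Dynamical phonons can be included. Put an Einstein oscillator $c_i$ on each site, truncated at any finite number of quanta, and let it modulate the exchange couplings of the surrounding triangle:

$$h_i=\tfrac34\mathcal P_i+\omega\,(c_i+g\mathcal P_i)^\dagger(c_i+g\mathcal P_i).\tag{25}$$

The dimer is now a singlet with both oscillators empty, and $v_i$ is unchanged. The kernel of $h_i$ is given by $\mathcal P_i\psi=c_i\psi=0$, so (a)–(c) hold. Hence (7) holds for all $\omega>0$ and real $g$, with phonon-dressed solitons. The function $m(p)$ now includes the phonon branch.

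To see that a ladder is present, put $\gamma=4\omega g^2/3$. The same trial states give $\Delta_s\le\varepsilon_1(\pi)\le(1+\gamma)/8$. The inequality $(c+g\mathcal P)^\dagger(c+g\mathcal P)\ge\frac12c^\dagger c-g^2\mathcal P$ and (22) give $m\ge\min\{3(1-\gamma)/20,\ \omega/2\}$ for $\gamma<1$. There are thus of order $1/\sigma$ stable levels at $P=0$ whenever $\gamma<1/11$ and $\omega\ge3/10$.

It remains to remove the mean field approximation. Place chains obeying (a)–(c) at the points $\rho$ of a square lattice, with coordination number $z=4$, and take

$$H_{3D}=\sum_\rho H_0^{(\rho)}+K\sum_{\langle\rho\rho'\rangle}\sum_i v_{i\rho}\,(v_{i-1,\rho'}+v_{i+1,\rho'}),\qquad K>0.\tag{26}$$

For spin 1/2, $v_i=\vec S_i\cdot\vec S_{i+1}+\frac34$, so this is a four-spin interchain coupling. Related couplings have been treated in chain mean field theory [13]. There is no explicit dimerization. Every term is positive and annihilates both the all-$A$ and the all-$B$ state, so the symmetry is broken spontaneously. Let $E_j^{3D}$ be the excitation energies above the all-$A$ state at momentum $(P,P_\perp)$, and let $E_j(f)$ be the min-max values of $H_f(P)$.

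*Fix $E'<\tau(P)$ and put $f=2zqK$. For small $K$ and all $P_\perp$, the spectrum below $E'$ is discrete and its levels satisfy*

$$E_j(f-CK^2)\le E_j^{3D}\le E_j(f).\tag{27}$$

*Their number obeys (7) with $\sigma=2zq^2K$.*

To prove this, let $Y$ project onto the states with exactly one excited chain, and $Y'$ onto those with two or more. Each interchain term is the product of a cell operator $v_{2x,\rho}$ and a link operator $v_{2x\pm1,\rho'}$. The cell operator vanishes unless chain $\rho$ is excited, and it leaves that chain excited. The link operator has mean $q$ on an unexcited chain. Thus $YH_{3D}Y$ is exactly $H_f$ on each chain, with no transverse hopping. The variational principle gives the upper bound in (27).

For the lower bound, positivity of the coupling and (10) give $Y'H_{3D}Y'\ge\tau(P)Y'$. On a state $\psi=Y\psi$ with chain $\rho$ excited,

$$Y'H_{3D}\psi=K\sum_{\rho'}\sum_xv_{2x,\rho}\,(v_{2x-1,\rho'}+v_{2x+1,\rho'}-2q)\,\psi .$$

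The terms are orthogonal for different neighbours $\rho'$, and for values of $x$ differing by three or more. A given pair of excited chains arises from only two choices of $\rho$. Since $v^2\le\|v\|v$, we obtain $\|Y'H_{3D}\psi\|^2\le CK^2\langle\psi,V\psi\rangle$ for all $\psi=Y\psi$. Testing on long wave packets shows that these bounds hold at each momentum. With $\kappa=\frac12(\tau(P)-E')$, the Schwarz inequality now yields

$$H_{3D}\ge Y\big[H_0+(f-CK^2/\kappa)V\big]Y+(\tau(P)-\kappa)\,Y'.$$

The min-max principle gives discreteness and the lower bound in (27). Changing $f$ by $O(K^2)$ changes $W/\sigma$ by $O(1)$, so (7) follows.

For coupled chains of this kind, then, the absence of a soliton continuum is an exact property of the ordered ground state. Chain mean field theory gives every level below $E'$ correctly, up to a relative change $O(K)$ in the string tension. The coefficient in (7) is small, however. As an estimate, inserting the variational band of the chain (1) and its cutoff $E=1/2$ gives about $0.025/\delta$ singlets and as many triplets. Several rungs therefore require $\delta$ of order $10^{-2}$ or less, which supports Affleck's explanation of their absence in CuGeO$_3$.

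Three questions are left open. The proof needs an exact dimer ground state, so it does not cover (1) away from the Shastry–Sutherland line. It does not count the levels within $o(1)$ of the threshold, where two magnons may bind; for the total number of stable states it gives the lower bound $\liminf_{f\to0}\sigma N\ge W(\tau(P),P)$. Finally, the error in (7) is too large to resolve the singlet–triplet splitting of an individual rung.
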